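\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathsf{I\hskip-1pt R}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\vTau}{\vec{\mathcal T}}
\newcommand{\vH}{\vec{\mathcal H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\link}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isometric copies of directed trees in twisted products]{Isometric copies of directed trees in orientations of twisted products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\IR(\vTau_n)$ be the least order of a graph each of whose orientations contains distance-preserving copies of all oriented trees on $n$ vertices. Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a proved that $\IR(\vTau_n)\le n^{2n+o(n)}$ and asked whether $\IR(\vTau_n)=n^{o(n)}$. We answer this affirmatively, showing that
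$$2^{\sqrt n-1}\le \IR(\vTau_n)\le 2^{O(n\log\log n)}.$$
Our graph contains the required copies inside any set of more than half of its vertices. For graphs with this stronger property, the upper bound is optimal up to the factor $\log\log n$ in the exponent.
\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to a question of Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a \cite{BIPPP} on the number of vertices a graph must have if each of its orientations contains an isometric copy of every oriented tree of a given order.

We begin by fixing the terminology. All graphs are finite and simple. A graph $G$ has vertex set $V_G$ and order $|G|=|V_G|$. The {\em density} of a set $W\subset V_G$ is $\mu(W)=|W|/|G|$. The {\em length} of a path or walk is its number of steps, and $\dist_G$ is the shortest-path distance in $G$. An {\em orientation} $\vec G$ of $G$ is obtained by giving each edge one of its two directions. Distances in $\vec G$ are those of $G$. We write $\vTau_n$ for the family of all oriented trees on $n$ vertices and $\vec I_n$ for the directed path on $n$ vertices. Logarithms are to base $2$ unless another base is shown, and all constants implied by $O$ and $\Theta$ are absolute.

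An {\em isometric embedding} of an oriented tree $\vec T$ into $\vec G$ is a map $f:V_{\vec T}\to V_G$ that takes directed edges to directed edges and satisfies $\dist_G(f(u),f(v))=\dist_{\vec T}(u,v)$ for all $u,v$. Its image is an {\em isometric copy} of $\vec T$. As in \cite{BIPPP}, the notation $G\Ra\vec T$ means that such a copy exists in every orientation of $G$. For a family $\vH$, the notation $G\Ra\vH$ means that this holds for each member of $\vH$. The {\em isometric Ramsey number} $\IR(\vH)$ is the least order of a graph $G$ with $G\Ra\vH$.

We also need a density version of this arrow. We write $G\Ra_\delta\vec T$ if, in every orientation of $G$, every set $W\subset V_G$ with $\mu(W)>\delta$ contains an isometric copy of $\vec T$. Distances are still measured in the whole graph $G$. The relation $G\Ra_\delta\vH$ is defined accordingly, and for $\delta<1$ it implies $G\Ra\vH$.

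If one asks only for induced copies of the trees in $\vTau_n$, then $O(n^4\log n)$ vertices suffice, by a theorem of Kohayakawa, \L uczak and R\"odl \cite{KLR}. The isometric problem was introduced in \cite{BIPPP}, where random graphs were used to prove that $\IR(\vTau_n)\le n^{2n+o(n)}$, and graphs of large girth and chromatic number were used to prove that $\IR(\vec I_n)=o(n^{2n})$. The lower bound recorded there is $\IR(\vec I_n)\ge n^2/2$, which comes from \cite{KLR}. Cavalar \cite{Cav} later bounded the isometric Ramsey numbers of acyclically oriented cycles, but we know of no subsequent improvement for trees or for directed paths. In \cite[Section~4]{BIPPP} it is asked how fast $\IR(\vTau_n)$ grows and, specifically, whether $\IR(\vTau_n)=n^{o(n)}$.

In Section~\ref{s:simple} a short argument with products gives $\IR(\vTau_n)\le n^{n-1}$. Our main result, Theorem~\ref{t:main}, provides for every $\delta\le\frac12$ a graph $G$ of order $(\delta^{-1}\log n)^{O(n)}$ with $G\Ra_\delta\vTau_n$. In particular,
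$$\IR(\vTau_n)\le 2^{O(n\log\log n)}=n^{o(n)}.$$
Large girth alone cannot give such a bound. Indeed, a graph with $G\Ra\vec I_n$ has chromatic number at least $n$, so if its girth is linear in $n$ then its order is $n^{\Omega(n)}$. We use high-dimensional discrete tori instead. In Section~\ref{s:torus} we show that dense subsets of a torus contain fairly long oriented geodesics in most coordinate directions. In Section~\ref{s:paths} we join such geodesics together in a graph made of many tori, glued along an expander whose degree is only polylogarithmic when $\delta$ is fixed. Section~\ref{s:trees} passes from paths to trees.

In Section~\ref{s:lower} we derive the superpolynomial lower bound $\IR(\vec I_n)\ge 2^{\sqrt n-1}$ from the classical low-diameter decomposition of graphs. We also show that for $\delta\le 1/\log n$ the least order of a graph with $G\Ra_\delta\vTau_n$ is $\delta^{-\Theta(n)}$. The order of magnitude of $\log\IR(\vTau_n)$ remains open.

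\section{A simple bound from rectangular products}\label{s:simple}

In this section we show that the relation $\Ra_\delta$ behaves well under products. The {\em rectangular} (or Cartesian) {\em product} $G_1\times G_2$ has vertex set $V_{G_1}\times V_{G_2}$. Two pairs are adjacent when they agree in one coordinate and are adjacent in the other. The distance in the product is the sum of the distances in the factors. The following lemma is a density counterpart of the product construction in \cite[Section~3]{BIPPP}.

\begin{lemma}\label{l:prod} Let an oriented tree $\vec T$ be the union of subtrees $\vec T_1,\vec T_2$ with exactly one common vertex. If $G_1\Ra_{\delta_1}\vec T_1$ and $G_2\Ra_{\delta_2}\vec T_2$, then $G_1\times G_2\Ra_{\delta_1+\delta_2}\vec T$.
\end{lemma}

\begin{proof} Let $t$ be the common vertex. Fix an orientation of $G_1\times G_2$ and a set $W$ with $\mu(W)>\delta_1+\delta_2$. Let $W'$ consist of those $(x,y)\in W$ for which some isometric embedding of $\vec T_2$ into $\{x\}\times G_2$ has its image in $W$ and sends $t$ to $(x,y)$.

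The set $W\setminus W'$ has density at most $\delta_2$ in each graph $\{x\}\times G_2$. Otherwise it would contain an isometric copy of $\vec T_2$ there, and the image of $t$ would belong to $W'$. Hence $\mu(W')>\delta_1$, and $W'$ has density greater than $\delta_1$ in some graph $G_1\times\{y\}$. Embed $\vec T_1$ isometrically into this part of $W'$, and attach at the image of $t$ the copy of $\vec T_2$ given by the definition of $W'$. Since distances in the two factors add, the result is an isometric copy of $\vec T$ in $W$.
\end{proof}

\begin{corollary}\label{c:simple} For every $n\ge2$ we have $\IR(\vTau_n)\le n^{n-1}$.
\end{corollary}

\begin{proof} The complete graph $K_n$ satisfies $K_n\Ra_{1/n}\vec I_2$. Building a tree edge by edge and applying Lemma~\ref{l:prod}, we see that the product $G$ of $n-1$ copies of $K_n$ satisfies $G\Ra_{(n-1)/n}\vTau_n$.
\end{proof}

\section{Monotone walks in orientations of discrete tori}\label{s:torus}

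This section contains the counting lemma on which the upper bound rests. For $M\ge3$ and $d\in\IN$, the {\em torus} $\IZ_M^d$ is the graph in which distinct vectors $x,y\in\IZ_M^d$ are adjacent if $y-x\in\{-1,0,1\}^d$. Note that every cube $z+\{0,1\}^d$ is a clique.

Let $Y$ be a disjoint union of copies of this torus. Each vertex $x$ of $Y$ has coordinates $x_1,\dots,x_d$, and can be translated by a vector within its own copy. A number $i\in\{1,\dots,d\}$ will be called a {\em direction}. A walk in $Y$ is {\em $i$-monotone} if each of its steps increases the $i$th coordinate by $1$. The other coordinates may change freely.

A {\em pattern} is a finite, possibly empty, sequence $\sigma=(\sigma_1,\dots,\sigma_\ell)$ of signs $\pm1$. A walk $(v_0,\dots,v_\ell)$ in an oriented graph {\em follows} $\sigma$ if its $j$th edge is directed from $v_{j-1}$ to $v_j$ when $\sigma_j=1$, and from $v_j$ to $v_{j-1}$ when $\sigma_j=-1$.

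For the rest of the paper we put $\e:=\frac1{20}$. Fix an orientation of $Y$, an integer $k\ge2$ and a nonempty set $B\subset V_Y$. A direction $i$ is {\em $k$-good for $B$} if the following holds. For every pattern $\sigma$ of length at most $k$ and all sets $S,S'\subset B$ of cardinality at least $(1-\e)|B|$, some $i$-monotone walk inside $B$ starts in $S$, ends in $S'$ and follows $\sigma$.

\begin{lemma}\label{l:torus} All but at most $3k\log\frac{2(d+1)}{\mu(B)}$ directions are $k$-good for $B$.
\end{lemma}

\begin{proof} Let $I$ be the set of directions that are not $k$-good, and assume that $r:=|I|\ge1$. For each $i\in I$ choose a pattern $(\sigma^i_1,\dots,\sigma^i_{\ell_i})$ with $\ell_i\le k$ and sets $S_i,S_i'$ for which the required walk does not exist. For $0\le j\le\ell_i$ let $A^i_j$ be the set of last vertices of $i$-monotone walks inside $B$ that start in $S_i$ and follow $(\sigma_1^i,\dots,\sigma^i_j)$. Thus $A^i_0=S_i$ and $A^i_{\ell_i}\cap S'_i=\emptyset$. Define
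$$
\begin{aligned}
&C^i_j(0):=A^i_{j-1},&&C^i_j(1):=B\setminus A^i_j&&\mbox{for }1\le j\le\ell_i,\\
&C^i_j(0):=B,&&C^i_j(1):=\emptyset&&\mbox{for }\ell_i<j\le k,
\end{aligned}
$$
and put $\sigma^i_j:=1$ for $\ell_i<j\le k$. These sets have two properties.

\begin{enumerate}
\item If $x\in C^i_j(0)$ and $y\in C^i_j(1)$ are adjacent and $y_i=x_i+1$, then the step $(x,y)$ does not follow the sign $\sigma^i_j$. Indeed, here $j\le\ell_i$, and such a step would put $y$ into $A^i_j$.
\item For $x\in B$, let $w_i(x)$ be the number of pairs $(j,c)\in\{1,\dots,k\}\times\{0,1\}$ with $x\in C^i_j(c)$. Then
$$w_i(x)=k-\ell_i+\sum_{j=1}^{\ell_i}\big(1_{A^i_{j-1}}(x)+1-1_{A^i_j}(x)\big)=k+1_{A^i_0}(x)-1_{A^i_{\ell_i}}(x).$$
So $w_i(x)\ge k-1$ always, and $w_i(x)=k+1$ if $x\in S_i\cap S'_i$.
\end{enumerate}

Regard each $\xi\in\{0,1\}^I$ as a vector of $\IZ_M^d$ that vanishes outside $I$. We count in two ways the number $N$ of triples $(z,\theta,\xi)\in V_Y\times\{1,\dots,k\}^I\times\{0,1\}^I$ such that
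\begin{equation}\label{eq:adm}
z+\xi\in C^i_{\theta_i}(\xi_i)\quad\mbox{for all }i\in I.\tag{$*$}
\end{equation}

Fix $z$ and $\theta$, and suppose that two distinct vectors $\xi,\xi'$ satisfy \eqref{eq:adm}. The vertices $z+\xi$ and $z+\xi'$ are adjacent, and we may assume that their edge is directed from $z+\xi$ to $z+\xi'$. By property (1), we have $\sigma^i_{\theta_i}=-1$ whenever $(\xi_i,\xi_i')=(0,1)$, and $\sigma^i_{\theta_i}=1$ whenever $(\xi_i,\xi_i')=(1,0)$. Therefore
$$\sum_{i\in I}\sigma^i_{\theta_i}\xi_i>\sum_{i\in I}\sigma^i_{\theta_i}\xi'_i.$$
So the function $\xi\mapsto\sum_{i\in I}\sigma^i_{\theta_i}\xi_i$ is injective on the solutions of \eqref{eq:adm}. It takes only $r+1$ values on $\{0,1\}^I$, and hence
$$N\le(r+1)\,k^r\,|Y|.$$

On the other hand, the substitution $x=z+\xi$ shows that $N=\sum_{x\in B}\prod_{i\in I}w_i(x)$. Each set $S_i\cap S_i'$ misses at most $|B|/10$ points of $B$. By Markov's inequality, at least half of the points $x\in B$ lie outside at most $r/5$ of these sets. For $k\ge2$ we have $(1-\frac1k)(1+\frac1k)^2\ge1$ and $(1+\frac1k)^k\ge2$. So property (2) gives, for each such $x$,
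$$\prod_{i\in I}w_i(x)\ge k^r\big(1+\tfrac1k\big)^{4r/5}\big(1-\tfrac1k\big)^{r/5}\ge k^r\big(1+\tfrac1k\big)^{2r/5}\ge k^r\,2^{2r/(5k)}.$$
Comparing the two estimates of $N$, we obtain $\frac12\mu(B)\,2^{2r/(5k)}\le r+1\le d+1$. This implies the lemma.
\end{proof}

\section{Isometric copies of oriented paths in twisted products}\label{s:paths}

In this section we prove the upper bound for oriented paths. We need some facts about expanders first.

For a $q$-regular graph $H$, let $\lambda(H)$ be the norm of the adjacency operator divided by $q$, restricted to the functions with zero sum. For $S,S'\subset V_H$, let $e(S,S')$ be the number of adjacent pairs in $S\times S'$. The Expander Mixing Lemma (see \cite[Chapter~9]{AS}) states that
\begin{equation}\label{eq:mix}
\big|e(S,S')-q|H|\mu(S)\mu(S')\big|\le\lambda(H)\,q|H|\sqrt{\mu(S)\mu(S')}.
\end{equation}

\begin{proposition}\label{p:LPS} There is a constant $C_0$ such that for all integers $Q\ge2$ and $m\ge1$ there is a regular graph $H$ of some degree $q\ge Q$ and of girth greater than $4m$, with $\lambda(H)\le2/\sqrt q$ and $Q^m\le|H|\le Q^{C_0m}$.
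\end{proposition}

\begin{proof} We use the following theorem of Lubotzky, Phillips and Sarnak \cite{LPS}. Let $p<r$ be primes congruent to $1$ modulo $4$, with $p$ a quadratic residue modulo $r$. Then there is a $(p+1)$-regular graph $H$ of order $r(r^2-1)/2$ and girth at least $2\log_pr$, with $\lambda(H)\le2\sqrt p/(p+1)$.

By Linnik's theorem \cite{Lin}, there is a constant $L$ such that for each $a\ge2$ some prime not exceeding $a^L$ is congruent to $1$ modulo $a$. Let $p$ be such a prime for $a=4Q$, and $r$ such a prime for $a=4p^{2m}$. By quadratic reciprocity, $p$ is a quadratic residue modulo $r$. The corresponding graph has all the required properties.
\end{proof}

Let $\Gamma$ be a finite abelian group. A {\em voltage} on a graph $H$ assigns to each ordered pair $(u,v)$ of adjacent vertices an element $\alpha(u,v)\in\Gamma$, with $\alpha(v,u)=-\alpha(u,v)$. The {\em lift} $H^\alpha$ is the graph on $V_H\times\Gamma$ in which $(u,x)$ is joined to $(v,x+\alpha(u,v))$ for every neighbor $v$ of $u$.

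Random abelian lifts of expanders are known to be expanders, by work of Bilu and Linial \cite{BL} and of Agarwal, Chandrasekaran, Kolla and Madan \cite{ACKM}. A crude version is enough for us, and we include its short proof.

\begin{lemma}\label{l:lift} Let $H$ be a $q$-regular graph with $\lambda(H)\le2/\sqrt q$, and let $\Gamma$ be an abelian group with $|\Gamma|\le2^{|H|}$. Then $\lambda(H^\alpha)\le30q^{-1/6}$ for some voltage $\alpha$.
\end{lemma}

\begin{proof} Put $N:=|H|$ and choose the voltages of the edges uniformly and independently. For each character $\chi$ of $\Gamma$, the functions $(u,x)\mapsto f(u)\chi(x)$ form a subspace invariant under the normalized adjacency operator of $H^\alpha$. These subspaces are orthogonal and span the space of all complex functions on $V_H\times\Gamma$. On the subspace corresponding to $\chi$, the operator acts by the Hermitian matrix $A_\chi$ whose $(u,v)$ entry is $\chi(\alpha(u,v))/q$ for adjacent $u,v$ and $0$ otherwise. The trivial character gives the normalized adjacency matrix $A$ of $H$. So it remains to bound $\|A_\chi\|$ for nontrivial $\chi$.

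For such $\chi$ and for $f,g\in\{-1,1\}^{V_H}$, the number $\langle A_\chi f,g\rangle$ is a sum of $qN/2$ independent random variables with mean zero and modulus at most $2/q$. By Hoeffding's inequality, its real part exceeds $4N/\sqrt q$ in modulus with probability at most $2e^{-4N}$. The same holds for its imaginary part. Since $2^N\cdot4^N\cdot4e^{-4N}<1$, we can fix $\alpha$ so that $|\langle A_\chi f,g\rangle|\le6N/\sqrt q$ for all these $\chi,f,g$. By convexity this bound extends to real vectors with entries in $[-1,1]$. Splitting into real and imaginary parts, we get the bound $24N/\sqrt q$ for complex vectors with entries of modulus at most $1$.

Let $f$ be a complex unit vector. Write $f=f_1+f_2$, where $f_1$ retains the entries of modulus at most $q^{1/6}/\sqrt N$. Then $|\langle A_\chi f_1,f_1\rangle|\le24q^{-1/6}$. The vector $f_2$ has at most $q^{-1/3}N$ nonzero entries, so $\|f_2\|_1\le q^{-1/6}\sqrt N$. Hence every $g$ with $\|g\|_2\le1$ satisfies
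$$|\langle A_\chi f_2,g\rangle|\le\langle A|f_2|,|g|\rangle\le\lambda(H)+\tfrac1N\|f_2\|_1\|g\|_1\le3q^{-1/6}.$$
It follows that
$$|\langle A_\chi f,f\rangle|\le|\langle A_\chi f_1,f_1\rangle|+|\langle A_\chi f_2,f_1\rangle|+|\langle A_\chi f_2,f\rangle|\le30q^{-1/6},$$
as required.
\end{proof}

Fix an orientation of a graph $J$, and let $\vec e(S,S')$ be the number of directed edges from $S$ to $S'$. For nonempty sets $U,U'\subset V_J$ we write $U\link U'$ if $\vec e(S,S')>|J|$ for all $S\subset U$ and $S'\subset U'$ with $|S|\ge\e|U|$ and $|S'|\ge\e|U'|$. The next lemma rests on the alternative between directed expansion and a one-way pair of large sets. This alternative is familiar from Ramsey problems for directed paths and trees; compare \cite{BKS,BLS}.

\begin{lemma}\label{l:link} Let $\eta\in(0,1)$, and let $J$ be a $q$-regular graph with $\lambda(J)\le\eta/2$ and $q>4/\eta^2$, oriented arbitrarily. Let $t\ge0$ be an integer, and let $W\subset V_J$ satisfy $\e^{t+1}\mu(W)\ge\eta$. Then there are sets $B_1,\dots,B_{2^t}\subset W$, not necessarily distinct, each of density at least $\e^t\mu(W)$, such that $B_a\link B_b$ whenever $a<b$.
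\end{lemma}

\begin{proof} By \eqref{eq:mix}, any two sets $S,S'$ of density at least $\eta$ satisfy
\begin{equation}\label{eq:many}
\vec e(S,S')+\vec e(S',S)=e(S,S')\ge\tfrac12q\eta^2|J|>2|J|.
\end{equation}
We use induction on $t$. If $t=0$ or $W\link W$, take all the sets equal to $W$. Otherwise there are sets $W_1,W_2\subset W$ of cardinality at least $\e|W|$ with $\vec e(W_2,W_1)\le|J|$. The inductive hypothesis gives $2^{t-1}$ sets in each of $W_1$ and $W_2$, all of density at least $\e^t\mu(W)$. List those in $W_1$ first.

It remains to check the relation $B_a\link B_b$ for $a\le2^{t-1}<b$. Sets $S\subset B_a$ and $S'\subset B_b$ as in its definition have density at least $\e^{t+1}\mu(W)\ge\eta$. They also satisfy $\vec e(S',S)\le\vec e(W_2,W_1)\le|J|$. So \eqref{eq:many} gives $\vec e(S,S')>|J|$.
\end{proof}

Now let $\alpha$ be a voltage on $H$ with values in $\IZ_M^d$. The {\em twisted product} $H\times_\alpha\IZ_M^d$ is the graph on $V_H\times\IZ_M^d$ with edges of two kinds:
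\begin{itemize}
\item {\em fiber edges}, which make each set $\{u\}\times\IZ_M^d$ a copy of the torus;
\item {\em jumps}, which are the edges of the lift $H^\alpha$.
\end{itemize}
Let $\pi$ be the projection onto $V_H$. The jumps of a walk in the twisted product project to a walk in $H$, which we call its {\em shadow}. A walk in $H$ is {\em non-backtracking} if it never uses the same edge in two consecutive steps.

\begin{lemma}\label{l:geod} Suppose that both $M$ and the girth of $H$ exceed $2m$, and let $i$ be a direction. Let $P$ be a walk of length at most $m$ in $H\times_\alpha\IZ_M^d$ whose shadow is non-backtracking and each of whose fiber steps increases the $i$th coordinate by $1$. Then $P$ is a shortest path.
\end{lemma}

\begin{proof} Let $P'$ be a shortest path with the same ends. The shadows of $P$ and $P'$ have the same ends and together use at most $2m$ edges, so their union is a tree. Being non-backtracking, the shadow of $P$ is the unique path between these ends in the tree. The shadow of $P'$ therefore crosses each edge of this path once more forwards than backwards, and crosses every other edge equally often in both directions. Thus $P'$ has at least as many jumps as $P$, and the sums of the voltages along the two shadows are equal.

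Consequently, the fiber steps of $P$ and those of $P'$ have the same sum in $\IZ_M^d$. Let $s$ and $s'$ be the numbers of these steps. In the $i$th coordinate we get $s\equiv c\pmod M$ for some integer $c$ with $|c|\le s'\le m$. Since $|s-c|\le2m<M$, we have $s=c\le s'$. So $P$ is no longer than $P'$.
\end{proof}

\begin{theorem}\label{t:paths} There is a constant $C_1$ with the following property. For every integer $m\ge2$ and every $\delta\in(0,\frac12]$ there is a graph $G$ with $|G|\le(\delta^{-1}\log m)^{C_1m}$ such that $G\Ra_\delta\vec P$ for every oriented path $\vec P$ of length at most $m$.
\end{theorem}

\begin{proof} Put
$$D:=\delta^{-1}\log m\ge2,\qquad k:=1+\lceil m/\log^2m\rceil,\qquad g:=\lfloor m/k\rfloor\le D^2.$$
Let $t$ be the least integer with $2^t\ge4g+2$, and put $\eta:=\e^{t+1}\delta$. Then $1/\eta\le D^{O(1)}$. Let $M:=2m+1$, and let $d$ be the least positive integer such that
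$$d\ge6k\log\tfrac{2(d+1)}\eta.$$
We have $k=O(m/\log^2m)$ and $d=O(k\log(k/\eta))=O\big(k(\log m+\log D)\big)$. Hence $d\log M=O(m\log D)$. So there is an integer $Q\le D^{O(1)}$ with $Q\ge(60/\eta)^6$ and $Q^m\ge M^d$.

Take the graph $H$ given by Proposition~\ref{p:LPS} for $Q$ and $m$. Since $M^d\le|H|$, Lemma~\ref{l:lift} provides a voltage $\alpha$ in $\IZ_M^d$ such that the lift $J:=H^\alpha$ has $\lambda(J)\le\eta/2$. The degree of $J$ is at least $Q>4/\eta^2$. Let
$$G:=H\times_\alpha\IZ_M^d.$$
Its order is $|H|M^d\le Q^{(C_0+1)m}\le D^{O(m)}$, as required.
\smallskip

Fix an orientation of $G$ and a set $W$ with $\mu(W)>\delta$. Apply Lemma~\ref{l:link} to the graph $J$ of jumps. It gives a sequence of $2^t$ subsets of $W$, each of density at least $\eta$. Then apply Lemma~\ref{l:torus} to the graph of fiber edges. By the choice of $d$, at least $d/2$ directions are $k$-good for each of these subsets. By averaging, some direction $i$ is $k$-good for at least $2^{t-1}\ge2g+1$ terms of the sequence. Keep $2g+1$ such terms in their original order, and rename them $B_{-g},\dots,B_g$. We still have $B_a\link B_b$ for $a<b$.

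Let $\sigma=(\sigma_1,\dots,\sigma_\ell)$, where $\ell\le m$, be the pattern of the path $\vec P$. Put $h:=\lfloor\ell/k\rfloor\le g$ and $s_j:=\sigma_{jk}$ for $1\le j\le h$. Then $\sigma$ is a concatenation
$$\tau_0,\ s_1,\ \tau_1,\ \dots,\ s_h,\ \tau_h,$$
where each $\tau_j$ is a pattern of length less than $k$. We shall follow the patterns $\tau_j$ along fiber edges and the signs $s_j$ along jumps.

Put $U_0:=B_0$ and $U_j:=B_{s_1+\dots+s_j}$ for $1\le j\le h$. Starting from $S_0:=U_0$, define sets $S_j,R_j\subset U_j$ recursively:
\begin{itemize}
\item $R_j$ is the set of last vertices of $i$-monotone walks along fiber edges that stay in $U_j$, start in $S_j$ and follow $\tau_j$;
\item for $j<h$, the set $S_{j+1}$ consists of all $v\in U_{j+1}$ for which there are at least two vertices $u\in R_j$ such that the step $(u,v)$ is a jump following $s_{j+1}$.
\end{itemize}

We claim that $|S_j|\ge(1-\e)|U_j|$ and $|R_j|>\e|U_j|$ for all $j\le h$. The first inequality holds for $j=0$. For each $j$ it implies the second, since otherwise the sets $S_j$ and $U_j\setminus R_j$ would show that $i$ is not $k$-good for $U_j$. Now assume the second inequality for some $j<h$, and put $Z:=U_{j+1}\setminus S_{j+1}$. Counting edges in $J$, we have:
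\begin{itemize}
\item if $s_{j+1}=1$, then $U_j\link U_{j+1}$ and $\vec e(R_j,Z)\le|Z|\le|J|$;
\item if $s_{j+1}=-1$, then $U_{j+1}\link U_j$ and $\vec e(Z,R_j)\le|Z|\le|J|$.
\end{itemize}
In both cases $|Z|<\e|U_{j+1}|$, which proves the claim.

Finally, we build a walk backwards from any vertex $u_h\in R_h$. Given $u_j\in R_j$, choose a walk from some $v_j\in S_j$ to $u_j$ as in the definition of $R_j$. If $j\ge1$, choose $u_{j-1}\in R_{j-1}$ so that $(u_{j-1},v_j)$ is a jump following $s_j$. There are at least two candidates for $u_{j-1}$, and distinct neighbors of $v_j$ in $J$ have distinct projections. So for $j<h$ we can ensure that $\pi(u_{j-1})\ne\pi(u_{j+1})$.

The resulting walk lies in $W$ and follows $\sigma$. Its shadow $(\pi(u_0),\dots,\pi(u_h))$ is non-backtracking, and each of its fiber steps increases the $i$th coordinate by $1$. By Lemma~\ref{l:geod} it is a shortest path, and hence an isometric copy of $\vec P$.
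\end{proof}

\section{The upper bound for the isometric Ramsey numbers $\IR(\vTau_n)$}\label{s:trees}

In this section we deduce the bound for trees from Theorem~\ref{t:paths}. We split a tree into a core, made of few paths, and shallow subtrees hanging from the core. The shallow subtrees are handled by repeatedly deleting vertices of small in-degree or out-degree, as in \cite{KLR} and \cite[Section~4]{BIPPP}.

\begin{lemma}\label{l:shallow} Let $\vec T\in\vTau_n$, and let $\vec T_0$ be a subtree such that every vertex of $\vec T$ is within distance $m$ of $\vec T_0$. Let $H$ be a $q$-regular graph of girth greater than $4m$, and put $\gamma:=\lambda(H)+2n/q$. If $G_0\Ra_{\delta_0}\vec T_0$, then $G_0\times H\Ra_{\delta_0+2m\gamma}\vec T$.
\end{lemma}

\begin{proof} Suppose that, in some orientation of $H$, every vertex of a nonempty set $U$ has fewer than $n$ out-neighbors in $U$. By \eqref{eq:mix},
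$$2n|U|\ge e(U,U)\ge q|U|\big(\mu(U)-\lambda(H)\big),$$
so $\mu(U)\le\gamma$. The same holds for in-neighbors.

Fix an orientation of $G_0\times H$ and a set $W_0$ with $\mu(W_0)>\delta_0+2m\gamma$. Let $W_{j+1}$ be the set of vertices $(x,y)\in W_j$ that have at least $n$ out-neighbors and at least $n$ in-neighbors in $W_j\cap(\{x\}\times V_H)$. Applying the previous paragraph in each graph $\{x\}\times H$, we get $\mu(W_{j+1})\ge\mu(W_j)-2\gamma$. Hence $\mu(W_m)>\delta_0$, and $W_m$ contains an isometric copy of $\vec T_0$ lying in some graph $G_0\times\{y_0\}$.

Embed the remaining vertices in order of increasing distance from $\vec T_0$. A vertex at distance $j$ has a unique neighbor at distance $j-1$, which is already embedded at some $(x,y)\in W_{m-j+1}$. Send the new vertex to an in-neighbor or out-neighbor $(x,y')\in W_{m-j}$, as the direction of its edge requires, where $y'$ has not yet been used as a second coordinate. This is possible because fewer than $n$ second coordinates have been used.

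Let $\rho(u)$ be the vertex of $\vec T_0$ nearest to $u$, and let $T'$ be the tree obtained from $\vec T$ by contracting $\vec T_0$ to one vertex. Then
$$\dist_{\vec T}(u,v)=\dist_{\vec T_0}(\rho(u),\rho(v))+\dist_{T'}(u,v).$$
The images of $u$ and $\rho(u)$ have the same first coordinate, so the first summand equals the distance in the factor $G_0$. The second coordinates embed $T'$ as a subgraph of $H$. Paths in $T'$ have length at most $2m$, and by the girth assumption they are shortest paths in $H$. So the second summand equals the distance in the factor $H$, and the embedding is isometric.
\end{proof}

\begin{theorem}\label{t:main} There is a constant $C$ such that for every $n\ge2$ and every $\delta\in(0,\frac12]$ some graph $G$ with $|G|\le(\delta^{-1}\log n)^{Cn}$ satisfies $G\Ra_\delta\vTau_n$. In particular,
$$\IR(\vTau_n)\le(2\log n)^{Cn}=n^{o(n)}.$$
\end{theorem}

\begin{proof} Put $D:=\delta^{-1}\log n$, $m:=\lceil n/\log n\rceil$ and $b:=\lfloor2n/m\rfloor$. Then $2\le m\le n$ and $2\le b\le2\log n$. Let $G_1$ be the graph given by Theorem~\ref{t:paths} for the length $m$ and the density $\delta/(2b)$, and let $G_0$ be the rectangular product of $b$ copies of $G_1$. Let $H$ be the graph given by Proposition~\ref{p:LPS} for $m$ and $Q:=\lceil(16n/\delta)^2\rceil$. We take $G:=G_0\times H$. Its order is at most $D^{O(n)}$, because
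$$|G_0|\le(2b\,\delta^{-1}\log m)^{C_1mb}\le D^{8C_1n}\quad\mbox{and}\quad\log|H|\le C_0m\log Q=O(n\log D).$$

Take any $\vec T\in\vTau_n$ and choose a root in it. Let $\vec T_0$ be the subtree formed by the vertices having at least $m$ descendants, where each vertex counts as its own descendant. It contains the root. Every component of $\vec T-\vec T_0$ has fewer than $m$ vertices, so all vertices are within distance $m$ of $\vec T_0$.

The vertices of $\vec T_0$ with no child in $\vec T_0$ have disjoint sets of descendants, so there are at most $n/m$ of them. Hence $\vec T_0$ can be built from the root by attaching at most $n/m$ paths, each of which meets the part already built in one endpoint. These paths have total length less than $n$, so they can be cut into at most $b$ pieces of length at most $m$. Add pieces of length zero to make their number exactly $b$. Repeated application of Lemma~\ref{l:prod} now gives $G_0\Ra_{\delta/2}\vec T_0$.

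For the graph $H$ we have $\gamma\le2/\sqrt Q+2n/Q\le\delta/(4n)$, so $2m\gamma\le\delta/2$. By Lemma~\ref{l:shallow}, $G\Ra_\delta\vec T$. Taking $\delta=\frac12$ gives the bound on $\IR(\vTau_n)$.
\end{proof}

\section{Orientations without long isometric directed paths}\label{s:lower}

In this section we turn to lower bounds. They come from the ball-growing argument of Awerbuch and Peleg \cite{AP} and Linial and Saks \cite{LS}. Using the resulting decompositions, Ghaffari, Kuhn and Maus \cite{GKM} showed that the vertices of any graph $G$ can be ordered so that any two vertices of an increasing path are at distance $O(\log^2|G|)$. Up to the constant in the exponent, Theorem~\ref{t:lower} is an immediate consequence of their observation, although the connection with isometric Ramsey numbers appears not to have been noted. We give a direct proof.

\begin{lemma}\label{l:ball} Let $G$ be a graph and $\delta\in(0,1)$. Every nonempty set $U\subset V_G$ has a subset $U'$ with $|U'|>\delta|U|$ such that each component of the induced subgraph $G[U']$ has diameter at most $2\lfloor\log_{1/\delta}|U|\rfloor$.
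\end{lemma}

\begin{proof} We use induction on $|U|$. Fix $v\in U$, and let $N_r$ be the ball of radius $r$ around $v$ in $G[U]$. Take the least $r\ge0$ with $|N_r|>\delta|N_{r+1}|$. By minimality, $\delta^{-r}\le|N_r|\le|U|$. If $N_{r+1}=U$, put $U':=N_r$. Otherwise let $U'$ be the union of $N_r$ and the set that the inductive hypothesis gives for $U\setminus N_{r+1}$. No edge joins these two parts, so $U'$ is as required.
\end{proof}

\begin{theorem}\label{t:lower} For every $n\in\IN$ we have $\IR(\vTau_n)\ge\IR(\vec I_n)\ge2^{\lceil\sqrt n\,\rceil-1}$.
\end{theorem}

\begin{proof} Put $t:=\lceil\sqrt n\,\rceil-1$, and let $G$ be a graph with $|G|<2^t$. Starting from $U_t:=V_G$, define $U_{j-1}:=U_j\setminus U_j'$ for $j=t,\dots,1$. Here $U_j'$ is given by Lemma~\ref{l:ball} with $\delta=\frac12$, and is empty if $U_j$ is empty. Then $|U_j|<2^j$ for all $j$. So the sets $U'_1,\dots,U'_t$ partition $V_G$, and each component of $G[U_j']$ has diameter at most $2j-2$.

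For $j<j'$, direct all edges between $U'_j$ and $U'_{j'}$ towards $U'_{j'}$. Orient the other edges arbitrarily. A directed path meets each $U_j'$ in a subpath, which lies in one component of $G[U_j']$. If the path is isometric, this subpath has at most $2j-1$ vertices. So the whole path has at most $\sum_{j=1}^t(2j-1)=t^2<n$ vertices.
\end{proof}

For the density relation, the same lemma shows that Theorem~\ref{t:main} is close to best possible.

\begin{theorem}\label{t:density} If $\delta\in(0,1)$ and $G\Ra_\delta\vec I_n$, then $|G|\ge\delta^{-(n-1)/2}$. Consequently, for $n\ge4$ and $0<\delta\le1/\log n$, the least order of a graph $G$ with $G\Ra_\delta\vTau_n$ is $\delta^{-\Theta(n)}$.
\end{theorem}

\begin{proof} Apply Lemma~\ref{l:ball} to $U=V_G$. In any orientation, the set $U'$ contains an isometric copy of $\vec I_n$, and this copy lies in one component of $G[U']$. Hence $n-1\le2\log_{1/\delta}|G|$. The matching upper bound follows from Theorem~\ref{t:main}, since $\delta^{-1}\log n\le\delta^{-2}$ in the given range.
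\end{proof}

\begin{remark} By Theorems~\ref{t:main} and \ref{t:density}, the least order of a graph with $G\Ra_{1/2}\vTau_n$ lies between $2^{(n-1)/2}$ and $2^{O(n\log\log n)}$. Moreover, a subexponential bound on $\IR(\vTau_n)$ cannot be obtained through the relation $\Ra_\delta$ with a fixed $\delta<1$.
\end{remark}

We were not able to close the gap between Theorems~\ref{t:main} and \ref{t:lower}, even for directed paths.

\begin{question} Is $\IR(\vTau_n)=2^{O(n)}$? Is $\IR(\vec I_n)=2^{o(n)}$?
\end{question}

\end{document}
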